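\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Udot}{\dot{\mathbf U}}
\newcommand{\Uidot}{\dot{\mathbf U}^\imath}
\newcommand{\one}{\mathbf 1}
\newcommand{\ipsi}{\psi_\imath}
\newcommand{\tK}{\widetilde K}
\newcommand{\wb}{w_\bullet}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\hgt}{ht}

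\title[Canonical bases via a Gauss factorization]
{Canonical bases for quantum symmetric pairs\\ via a Gauss factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bao and Wang that a modified
$\imath$quantum group of finite type has a canonical basis. The proof includes
the integrality of the intertwiner and the existence of $\imath$-canonical
bases on based modules. All the integrality statements follow from one
factorization of a generating series. The basis of the algebra is then obtained
by triangular elimination, without a projective system of modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\U$ be a quantum group of finite type over $\Q(q)$, and let
$\A=\Z[q,q^{-1}]$. Lusztig and Kashiwara found the canonical bases of $\U^-$
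and of the simple modules $L(\la)$. Lusztig extended them to tensor products
and to the modified form $\Udot$; see \cite{Lu93}.

A Satake diagram $(\I=\I_\bullet\sqcup\I_\circ,\tau)$ determines a coideal
subalgebra $\Ui\subset\U$, the $\imath$quantum group \cite{Le99,Ko14}. It has
a bar involution $\ipsi$ of its own, which is related to the bar involution
$\psi$ of $\U$ by an intertwiner $\Upsilon$ \cite{BW18a,BK15,BK19}. In
\cite{BW18b}, Bao and Wang constructed $\imath$-canonical bases for based
$\U$-modules and for the modified form $\Uidot$.

\subsection{The goal}
Our aim is a short proof of these results. About $\Ui$ we assume only what
\cite{BW18b} itself takes from earlier work: Kolb's basic structure results and
the existence of $\ipsi$ and $\Upsilon$. They are stated in
\S\ref{sec:inputs}. No result of \cite{BW18b} or \cite{BW21} is assumed.

\subsection{What was known?}
There are two difficulties. The first is integrality, which was settled in
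\cite{BW18b} by computations for the eight Satake diagrams of real rank one.
The simplest proof known to us is the later one of Bao and Wang \cite{BW21}.
It constructs integral and bar-invariant $\imath$-divided powers, separately
for three classes of white nodes. One class relies on the rank one theory of
\cite{BW18a,BW18b,BeW18}. For another, normally ordered products in a
$q$-boson algebra have to be corrected to become bar-invariant.

The second difficulty is the passage from modules to $\Uidot$, which is done in
the same way in \cite{BW18b} and \cite{BW21}. The $K$-matrix and the $R$-matrix
are used to build a projective system of $\Ui$-modules, and a series of
estimates shows that its maps respect the bases asymptotically. Exact
compatibility, for suitable parameters, is a further theorem of Watanabe
\cite{Wa23}, which we do not address.

\subsection{Main results}
The three theorems below are Theorems D, E and G of \cite{BW18b}. As in
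\cite{BW21}, the parameters $\vs_i$ are allowed to lie in $\A$, and not only
in $\pm q^\Z$.

\begin{mainthm}[Theorem~\ref{thm:Ups}]
Every homogeneous component of $\Upsilon$ lies in ${}_\A\U^+$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:mod}]
Every finite-dimensional based $\U$-module $(M,B)$ has a unique basis
$\{b^\imath\mid b\in B\}$ that is fixed by $\Upsilon\circ\psi$ and
unitriangular with respect to $B$, with off-diagonal entries in
$q^{-1}\Z[q^{-1}]$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:main}]
The algebra $\Uidot$ has a unique basis $\dot\B^\imath$ that is asymptotically
compatible with the $\imath$-canonical bases of the modules
$\U(\eta_{\wb\la}\otimes\eta_\mu)\subset L(\la)\otimes L(\mu)$. It is
$\ipsi$-invariant, and it is an $\A$-basis of ${}_\A\Uidot$.
\end{mainthm}

The almost orthonormality of $\dot\B^\imath$ (Theorem H of \cite{BW18b})
follows quickly; see Corollary~\ref{cor:form}.

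\subsection{Strategy of proofs}
The first observation is that bar-invariant divided powers are not needed. It
suffices to have integral elements whose images under $\ipsi$ are integral too.
For a white node $i$, write the generator of $\Ui$ as $B_i=f+y+\kappa k$, with
$f$ lowering and $y$ raising weights. We show that the series
\[
G(t)=\exp_Q(ty)\,c(tk)\,\exp_Q(tf),\qquad Q=q_i^{-2},
\]
has coefficients in $\Ui$ for a suitable scalar series $c$. We also show that
$\ipsi(G)$ is the same kind of product in the opposite order. After division by
a scalar series, both products are visibly integral.

The second observation is that a summand $\Uidot\one_\zeta$ is identified with
one fixed vector space $N$ by its action on any of a family of parabolic
modules $N_\nu$. This identification is a polynomial in the numbers
$q_i^{-\langle i,\nu\rangle}$, so it has a limit as $\nu\to\infty$. One
triangular elimination in the limit yields $\dot\B^\imath$.

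Several ideas are borrowed. When $c=1$, the coefficients of $G$ are essentially
the normally ordered products of \cite[\S5]{BW21}. Their recursion is that of
the $q$-Hermite polynomials, which were brought into the subject in
\cite{CKY,KY21}. That the bar involution exchanges the roles of $f$ and $y$ is
implicit in \cite{AV22,Ko22}. The identification with $N$, and the way the
integrality of $\Upsilon$ is deduced from that of generators, come from
\cite{BW18b}. The limit is a form of the Letzter map of Kolb and Yakimov
\cite{KY21,KY26}. For $\I_\bullet=\emptyset$ it is the map by which Brundan,
Wang and Webster define their standardized bases \cite{BWW25}. What we believe
to be new is the factorization with its middle term, its use in both orders,
and the construction of $\dot\B^\imath$ from the limit.

\subsection{The organization}
Sections~\ref{sec:QG} and \ref{sec:QSP} contain preliminaries on $\U$ and on
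$\Ui$. The factorization is proved in Section~\ref{sec:Gauss}. Theorems A and B
are proved in Section~\ref{sec:int}, and Theorem C in Section~\ref{sec:CB}.

\section{Quantum groups and canonical bases}\label{sec:QG}

This section concerns $\U$ alone. Its three lemmas are known in substance, and
we include their proofs.

\subsection{Conventions}
We follow \cite{Lu93}. Fix a root datum $(Y,X,\dots)$ of finite type
$(\I,\cdot)$, with simple coroots $i\in Y$ and simple roots $i'\in X$. We
regard $\Z[\I]$ as the root lattice, and write $|x|$ for the weight of $x$. The
algebra $\U=\U^-\U^0\U^+$ has generators $E_i,F_i,K_h$ $(h\in Y)$. Put
$q_i=q^{i\cdot i/2}$ and $\tK_i=K_{(i\cdot i/2)i}$. The coproduct satisfies
\begin{equation}\label{eq:Delta}
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\qquad
\Delta(F_i)=1\otimes F_i+F_i\otimes\tK_i^{-1}.
\end{equation}
The bar involution $\psi$ fixes $E_i,F_i$ and inverts $q,K_h$. A left subscript
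$\A$ denotes an integral form. We write $\la\gg0$ when all
$\langle i,\la\rangle$ are sufficiently large.

The skew derivations $r_i$ and ${}_ir$ of $\U^+$ commute with each other. For
homogeneous $x\in\U^+$ we have \cite[3.1.6, 1.2.14]{Lu93}
\begin{align}
F_ix-xF_i&=\frac{\tK_i^{-1}\,{}_ir(x)-r_i(x)\tK_i}{q_i-q_i^{-1}},
\label{eq:comm}\\
r_i(x)&=q^{i\cdot|x|-i\cdot i}\,\psi\big({}_ir(\psi(x))\big).\label{eq:rbar}
\end{align}
Let $T_w=T''_{w,+1}$ be the braid group operators. By
\cite[41.1.3, 38.1.6]{Lu93},
\begin{equation}\label{eq:braid}
w(i')>0\ \Rightarrow\ T_w(E_i^{(n)})\in{}_\A\U^+,\qquad\quad
x,\,T_i(x)\in\U^+\ \Rightarrow\ {}_ir(x)=0.
\end{equation}

Let $\B$ be the canonical basis, with copies $b^\pm\in\U^\pm$. For dominant
$\la$, the module $L(\la)$ has highest weight vector $\eta=\eta_\la$ and
extremal canonical basis vectors $\eta_{w\la}$. The module ${}^\omega L(\la)$
has lowest weight vector $\xi=\xi_{-\la}$. These are based modules, and tensor
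products of based modules are based, in an associative way
\cite[Chapter~27]{Lu93}. On a tensor product, $\psi$ is
$\Theta\circ(\psi\otimes\psi)$, where $\Theta$ is the quasi-$R$-matrix. The
canonical basis element $b\diamondsuit b'$ is the unique $\psi$-invariant
vector congruent to $b\otimes b'$ modulo the $q^{-1}\Z[q^{-1}]$-span of the
pure tensors. The canonical basis $\dot\B$ of $\Udot$ consists of the elements
$b_1\diamondsuit_\nu b_2\in\Udot\one_\nu$ characterized by
\[
(b_1\diamondsuit_\nu b_2)(\xi_{-\la}\otimes\eta_\mu)
=b_1^+\xi_{-\la}\,\diamondsuit\, b_2^-\eta_\mu\qquad(\mu-\la=\nu),
\]
where the right side is $0$ if one of its factors is \cite[25.2.1]{Lu93}.

\subsection{Triangular elimination}
Part (1) below is Lusztig's lemma \cite[24.2.1]{Lu93}. All sums are finite.

\begin{lem}\label{lem:tri}
Let $\{e_s\}$ be a basis indexed by a poset with no infinite decreasing chain.
\begin{enumerate}
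\item Let $\psi$ be an antilinear involution with
$\psi(e_s)\in e_s+\sum_{s'<s}\A e_{s'}$. Then each set
$e_s+\sum_{s'<s}q^{-1}\Z[q^{-1}]e_{s'}$ contains a unique $\psi$-invariant
element.
\item Let $m_s\in e_s+\sum_{s'<s}\Z((q^{-1}))e_{s'}$. Then there are
bar-invariant $a_{ss'}\in\A$, determined by the transition matrix, such that
\[
m_s+\sum_{s'<s}a_{ss'}m_{s'}\in e_s+\sum_{s'<s}q^{-1}\Z[[q^{-1}]]e_{s'}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In both parts, suppose the required elements $\tilde e_{s'}$ are known for
$s'<s$.

(1) Write $\psi(e_s)-e_s=\sum g_{s'}\tilde e_{s'}$. Then
$\overline{g_{s'}}=-g_{s'}$, so $g_{s'}=h_{s'}-\overline{h_{s'}}$ with
$h_{s'}\in q^{-1}\Z[q^{-1}]$. Take $\tilde e_s=e_s+\sum h_{s'}\tilde e_{s'}$.
Uniqueness holds because an invariant element of
$\sum q^{-1}\Z[q^{-1}]\tilde e_{s'}$ is zero.

(2) Write $m_s-e_s=\sum g_{s'}\tilde e_{s'}$ with $g_{s'}\in\Z((q^{-1}))$.
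There is a unique bar-invariant $h_{s'}\in\A$ with
$g_{s'}-h_{s'}\in q^{-1}\Z[[q^{-1}]]$. Take
$\tilde e_s=m_s-\sum h_{s'}\tilde e_{s'}$.
\end{proof}

\subsection{Parabolic modules}\label{sec:N}
Fix a partition $\I=\I_\bullet\sqcup\I_\circ$ into black and white nodes. Let
$\U_\bullet$ and $\U_\bullet^\pm$ be the subalgebras attached to $\I_\bullet$.
Let $\B_\bullet$ consist of the elements of $\B$ with weight in
$\N[\I_\bullet]$. Then $\U^+=\U_\bullet^+\oplus\U^+_>$, where the ideal
$\U^+_>$ is the sum of the weight spaces with weight outside $\N[\I_\bullet]$.

The subspace $N=\U^-\U_\bullet^+$ has the basis $b_2^-b_1^+$, indexed by
$b=(b_1,b_2)\in\B_\bullet\times\B$. Let ${}_\A N$ be the $\A$-span of this
basis. Put $\hgt b=\hgt|b_2|$, order the pairs $b$ by height, and let
$N_{\le d}$ and $N_{<d}$ be the corresponding spans.

For $\nu\in X$, the triangular decomposition gives
$\Udot\one_\nu=N\one_\nu\oplus\U\U_>^+\one_\nu$, compatibly with the
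$\A$-forms. Thus $N\cong\Udot\one_\nu/\U\U^+_>\one_\nu$ becomes a $\U$-module
$N_\nu$, whose action we denote by $*_\nu$. It has the following properties.
\begin{itemize}
\item[(N1)] ${}_\A\Udot$ preserves ${}_\A N$.
\item[(N2)] $\U^-$ acts by left multiplication, and $\U^0\U^+$ preserves each
$N_{\le d}$.
\item[(N3)] If $v$ is a vector of weight $\nu$ in a weight module and
$\U_>^+v=0$, then $uv=(u*_\nu1)v$ for all $u\in\U$.
\end{itemize}

\begin{lem}[cf. {\cite[Propositions 2.9, 2.10]{BW18b}}]\label{lem:beta}
For $b=(b_1,b_2)\in\B_\bullet\times\B$ we have
$b_1\diamondsuit_\nu b_2=\beta_b\one_\nu$ with
$\beta_b\in b_2^-b_1^++{}_\A N_{<\hgt b}$. The element $\beta_b$ depends on
$\nu$ only through the integers $\langle j,\nu\rangle$, $j\in\I_\bullet$.
\end{lem}

\begin{proof}
Consider the finitely many pairs $b'=(b_1',b_2')$ with
$|b_1|-|b_1'|=|b_2|-|b_2'|\in\N[\I]$. Take $\mu\gg0$ and $\la=\mu-\nu$. In
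${}^\omega L(\la)\otimes L(\mu)$ put
\[
e_{b'}=b_1'^+\xi\otimes b_2'^-\eta,\qquad
m_{b'}=b_2'^-b_1'^+(\xi\otimes\eta)=b_2'^-(b_1'^+\xi\otimes\eta).
\]
The $e_{b'}$ are linearly independent. By \eqref{eq:Delta}, the $m_{b'}$ arise
from them by a unitriangular matrix over $\A$. A white $F_i$ kills
$\U_\bullet^+\xi$, so this matrix involves $\la$ only through the
$\langle j,\la\rangle$ with $j$ black.

Lemma~\ref{lem:tri}(2) gives a $\psi$-invariant
$\beta_b\in b_2^-b_1^++{}_\A N_{<\hgt b}$, determined by the matrix, such that
$\beta_b(\xi\otimes\eta)$ is congruent to $e_b$. Hence $\beta_b\one_\nu$ and
$b_1\diamondsuit_\nu b_2$ agree on $\xi\otimes\eta$. They lie in a
finite-dimensional subspace of $\Udot\one_\nu$ that does not depend on $\mu$.
Evaluation on $\xi\otimes\eta$ is injective on such a subspace for $\mu\gg0$,
so they are equal. To compare two weights $\nu$, use the same $\mu$ for both.
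\end{proof}

\subsection{Extremal vectors}
Kashiwara \cite[\S8.2]{Ka94} proved that an element of $\dot\B$ sends
$\eta_{w\la}$ to a canonical basis element of $L(\la)$ or to $0$. The following
consequence is \cite[Theorem 2.6]{BW18b}. The proof is also Kashiwara's, and is
recorded in \cite[\S2]{BW21}.

\begin{lem}\label{lem:ext}
An element of $\dot\B$ sends $\eta_{w\la}\otimes\eta_\mu$ to a canonical basis
element of $L(\la)\otimes L(\mu)$ or to $0$.
\end{lem}

\begin{proof}
Call a homomorphism of based modules good if it sends each canonical basis
element to a canonical basis element or to $0$. The tensor product of a good
map with an identity map is good, since it commutes with $\psi$ and sends pure
tensors of basis elements to such tensors or to $0$.

Choose $\la_1,\la_2\gg0$ with $\la_2-\la_1=w\la$. There is a homomorphism
$\phi\colon{}^\omega L(\la_1)\otimes L(\la_2)\to L(\la)$ with
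$\xi\otimes\eta\mapsto\eta_{w\la}$ \cite[\S23.3]{Lu93}, and it is good by
Kashiwara's theorem. The map
$\chi\colon L(\la_2+\mu)\to L(\la_2)\otimes L(\mu)$,
$\eta\mapsto\eta\otimes\eta$, is good by \cite[27.1.7]{Lu93}. So
$(\phi\otimes1)(1\otimes\chi)$ is a good map on
${}^\omega L(\la_1)\otimes L(\la_2+\mu)$, and it sends $\xi\otimes\eta$ to
$\eta_{w\la}\otimes\eta_\mu$. The definition of $\dot\B$ finishes the proof.
\end{proof}

\section{Quantum symmetric pairs: definitions and quoted results}
\label{sec:QSP}

Here we define $\Ui$ and $\Uidot$ and list the facts about them that we use.

\subsection{The $\imath$quantum group}
Let $(\I_\bullet,\tau)$ be an admissible pair \cite[Definition 2.3]{Ko14}, with
the diagram involution $\tau$ extended compatibly to $X$ and $Y$. Let $\wb$ be
the longest element of the Weyl group of $\I_\bullet$. Let $\rho_\bullet$ and
$\rho_\bullet^\vee$ be the half sums of its positive roots and coroots. The
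involution $\theta=-\wb\tau$ of $X$ and $Y$ fixes the black roots and coroots.
The group $Y^\imath=\{h\in Y\mid\theta h=h\}$ contains $\I_\bullet$ and each
$i+\theta i$. Hence it also contains each $i-\tau i$.

Call a white node $i$ \emph{split} if $\tau i=i$ and $i\cdot j=0$ for all black
$j$. For white $i$, fix parameters $0\ne\vs_i\in\A$ and
$\kappa_i=\overline{\kappa_i}\in\A$ such that
\begin{gather}
\kappa_i=0\ \text{ unless $i$ is split and $\langle l,i'\rangle$ is even for
every split $l$},\label{eq:kappa}\\
\vs_i=\vs_{\tau i}\ \text{ if }\ i\cdot\theta i=0,\qquad
\vs_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,i'\rangle}
q_i^{-\langle i,2\rho_\bullet+\wb\tau i'\rangle}\,\overline{\vs_i}.
\label{eq:vs}
\end{gather}
All the parameters of \cite{BW18b} satisfy these conditions. Put $B_j=F_j$ for
black $j$, and
\[
x_i=\vs_iT_{\wb}(E_{\tau i}),\qquad y_i=x_i\tK_i^{-1},\qquad
B_i=F_i+y_i+\kappa_i\tK_i^{-1}\qquad(i\in\I_\circ).
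\]
The algebra $\Ui$ is generated by the $B_i$ $(i\in\I)$, by $\U_\bullet^+$, and
by $\U^{\imath0}=\langle K_h\mid h\in Y^\imath\rangle$.

\subsection{Quoted results}\label{sec:inputs}
For a word $\mathbf i$ in $\I$, let $F_{\mathbf i}$ and $B_{\mathbf i}$ be the
corresponding monomials. Fix a set $\mathcal W$ of words such that
$\{F_{\mathbf i}\}_{\mathbf i\in\mathcal W}$ is a basis of $\U^-$.
\begin{itemize}
\item[(K1)] \cite[(7.3), Proposition 6.2]{Ko14}. We have $E_jB_i=B_iE_j$ for
$j$ black and $i$ white, and
$\Ui=\sum_{\mathbf i\in\mathcal W}B_{\mathbf i}\U_\bullet^+\U^{\imath0}$.
\item[(K2)] \cite{BK15,Ko22}. There is an antilinear algebra involution $\ipsi$
of $\Ui$ that fixes every $B_i$ and agrees with $\psi$ on
$\U_\bullet^+\U^{\imath0}$.
\item[(K3)] \cite[Theorem 6.10]{BK19}. There is a unique formal sum
$\Upsilon=\sum_{\gamma\in\N[\I]}\Upsilon_\gamma$, with
$\Upsilon_\gamma\in\U^+_\gamma$ and $\Upsilon_0=1$, such that
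$\ipsi(u)\Upsilon=\Upsilon\psi(u)$ for all $u\in\Ui$.
\end{itemize}

\subsection{The modified form}
Let $\breve X\subset X$ be the subgroup generated by all $\la-\theta\la$ and by
the $i'$ with $\kappa_i\ne0$. Note that $\theta=-1$ on $\breve X$. We view the
elements $\zeta$ of $X_\imath=X/\breve X$ as cosets. As $\nu$ runs over
$\zeta$, the integer $\langle h,\nu\rangle$ is constant for $h\in Y^\imath$. By
\eqref{eq:kappa}, the parity of $\langle i,\nu\rangle$ is constant for split
$i$.

Both $B_i$ and $\psi(B_i)$ are homogeneous of degree $-i'$ for the
$X_\imath$-grading of $\U$. So the degree zero part of $\Upsilon$ also
satisfies (K3), and uniqueness gives
\begin{equation}\label{eq:supp}
\Upsilon_\gamma=0\quad\text{unless }\gamma\in\breve X.
\end{equation}

The modified form is $\Uidot=\bigoplus_{\zeta\in X_\imath}\Uidot\one_\zeta$,
where
\[
\Uidot\one_\zeta=\Ui\Big/\sum_{h\in Y^\imath}
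\Ui\big(K_h-q^{\langle h,\zeta\rangle}\big).
\]
The product is given by $\one_{\zeta'}u\one_\zeta=u\one_\zeta$ for $u$ of
degree $\zeta'-\zeta$, and $\one_{\zeta'}u\one_\zeta=0$ for $u$ of any other
degree. The involution $\ipsi$ descends to $\Uidot$. The algebra $\Uidot$ acts
on every weight $\U$-module, with $\one_\zeta$ projecting onto the weights in
$\zeta$. Its integral form is the $\A$-subalgebra
\[
{}_\A\Uidot=\{u\in\Uidot\mid u\one_\nu\in{}_\A\Udot\text{ for all }\nu\in X\},
\]
that is, the stabilizer of ${}_\A\Udot$.

\begin{rem}
In \cite{BW18b}, $\breve X$ is generated by the $\la-\theta\la$ alone. We add
the roots $i'$ with $\kappa_i\neq0$ so that $B_i$ is homogeneous for every root
datum. Nothing is lost. A coset $\zeta_0\subset\zeta$ of the smaller group
defines the same space $\Uidot\one_\zeta$ and, by
Proposition~\ref{prop:form}(2), the same lattice. Parts (1)--(3) of
Theorem~\ref{thm:main} then hold for $\zeta_0$, with the same elements and the
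same proof.
\end{rem}

\section{A Gauss factorization}\label{sec:Gauss}

In this section we construct integral elements of $\Uidot$ whose images under
$\ipsi$ are integral as well.

\subsection{An identity of power series}
Let $Q\ne1$ be a power of $q$, and let $t$ be a central variable. Put
\[
(n)_Q=\frac{1-Q^n}{1-Q},\qquad \exp_Q(t)=\sum_{n\ge0}\frac{t^n}{(n)_Q!},\qquad
\partial_Qg(t)=\frac{g(t)-g(Qt)}{(1-Q)t}.
\]
Then $\partial_Q\exp_Q(ta)=a\exp_Q(ta)$, and
$\partial_Q(gh)=(\partial_Qg)h+g(Qt)\,\partial_Qh$. Given
$\kappa,z\in\Q(q)$, let $c(t)\in1+t\Q(q)[[t]]$ be the unique solution of
$\partial_Qc=(\kappa+zt)c$. Equivalently,
\begin{equation}\label{eq:c}
c(Qt)/c(t)=1-(1-Q)(\kappa t+zt^2).
\end{equation}

\begin{lem}\label{lem:Gauss}
Let $f,y,k,Z$ be elements of a $\Q(q)$-algebra such that
\begin{equation}\label{eq:rel}
fy-Qyf=Z+zk^2,\qquad Zy=yZ,\qquad ky=Qyk,\qquad fk=Qkf.
\end{equation}
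Then $G(t)=\exp_Q(ty)\,c(tk)\exp_Q(tf)$ satisfies
$\partial_QG=(f+y+\kappa k-tZ)\,G$.
\end{lem}

\begin{proof}
Moving $f$ through $y^n$ gives
\[
fy^n=Q^ny^nf+(n)_Q\big(Zy^{n-1}+zQ^{n-1}y^{n-1}k^2\big).
\]
Together with $k\exp_Q(ty)=\exp_Q(Qty)k$, this yields
\[
(f+y+\kappa k-tZ)\exp_Q(ty)=y\exp_Q(ty)+\exp_Q(Qty)\,(\kappa k+ztk^2+f).
\]
Multiply on the right by $c(tk)\exp_Q(tf)$. Since
$(\kappa k+ztk^2)c(tk)=\partial_Q\big(c(tk)\big)$ and $f\,c(tk)=c(Qtk)f$, the
right side becomes the Leibniz expansion of $\partial_QG$.
\end{proof}

\subsection{The relations at a white node}
Fix a white node $i$, and put
\begin{gather*}
Q=q_i^{-2},\qquad f=F_i,\qquad y=y_i,\qquad\kappa=\kappa_i,\qquad
Z=-\frac{r_i(x_i)}{q_i-q_i^{-1}},\\
(k,z)=\Big(\tK_i^{-1},\ \frac{\vs_i}{q_i-q_i^{-1}}\Big)\ \text{ if $i$ is
split},\qquad(k,z)=(0,0)\ \text{ otherwise}.
\end{gather*}
Thus $B_i=f+y+\kappa k$, and $c=1$ unless $i$ is split.

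\begin{lem}\label{lem:rel}
The relations \eqref{eq:rel} hold. The element $Z$ lies in $\U_\bullet^+$ and
commutes with $f$, $y$ and $k$. Moreover $\psi(Z)=-Q^{-1}Z$ and
$\overline z=-Q^{-1}z$.
\end{lem}

\begin{proof}
By \eqref{eq:comm},
\begin{equation}\label{eq:boson}
fy-Qyf=(F_ix_i-x_iF_i)\tK_i^{-1}
=Z+\frac{\tK_i^{-1}\,{}_ir(x_i)\,\tK_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}
If $i$ is split, then $x_i=\vs_iE_i$ and $Z=-z$, while \eqref{eq:vs} reads
$\overline{\vs_i}=q_i^2\vs_i$. All the claims follow.

Let $i$ be non-split. The weight of $x_i$ is the root
$\gamma=\wb\tau i'\in\tau i'+\N[\I_\bullet]$. We have $\gamma\ne i'$. Otherwise
$\tau i=i$ and $i\cdot j=-i\cdot\tau j$ for all black $j$, which would make $i$
split. So $s_i\gamma>0$. As $T_iT_{\wb}=T_{s_i\wb}$, \eqref{eq:braid} gives
${}_ir(x_i)=0$, and \eqref{eq:boson} becomes $fy-Qyf=Z$. The element $Z$ has
weight $\gamma-i'$, so it lies in $\U_\bullet^+$ (and is $0$ if $\tau i\ne i$).
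Each black $E_j$ commutes with $f$, and with $B_i=f+y$ by (K1). Hence $Z$
commutes with $f$ and $y$.

Finally, the component of weight $\gamma$ in $B_i\Upsilon=\Upsilon\psi(B_i)$ is
\[
F_i\Upsilon_{\gamma+i'}-\Upsilon_{\gamma+i'}F_i
=\psi(x_i)\tK_i-q^{i\cdot\gamma}\tK_i^{-1}x_i.
\]
Comparing with \eqref{eq:comm}, we get
\[
r_i(\Upsilon_{\gamma+i'})=(q_i^{-1}-q_i)\psi(x_i),\qquad
{}_ir(\Upsilon_{\gamma+i'})=(q_i^{-1}-q_i)q^{i\cdot\gamma}x_i.
\]
Since $r_i$ and ${}_ir$ commute,
${}_ir(\psi(x_i))=q^{i\cdot\gamma}r_i(x_i)$. Now \eqref{eq:rbar} gives
$r_i(x_i)=Q\,\psi(r_i(x_i))$, that is, $\psi(Z)=-Q^{-1}Z$.
\end{proof}

The last identity is the condition of \cite{BK15} for the existence of $\ipsi$.
We derived it from (K3) to avoid a translation of conventions.

\subsection{Integral elements}

\begin{prop}\label{prop:DP}
For $i\in\I$, $n\ge0$ and $\zeta\in X_\imath$, there is an element
\[
B_{i,\zeta}^{[n]}\in\frac{B_i^n}{[n]_i!}\one_\zeta
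+\sum_{a<n}B_i^a\,\U_\bullet^+\one_\zeta
\]
such that both $B^{[n]}_{i,\zeta}$ and $\ipsi(B^{[n]}_{i,\zeta})$ lie in
${}_\A\Uidot$.
\end{prop}

\begin{proof}
For black $i$, take $F_i^{(n)}\one_\zeta$. Let $i$ be white. By
Lemmas~\ref{lem:Gauss} and \ref{lem:rel}, the coefficients of
$G(t)=\sum G_nt^n$ satisfy
\begin{equation}\label{eq:rec}
(n+1)_Q\,G_{n+1}=B_iG_n-ZG_{n-1},\qquad G_0=1,\quad G_{-1}=0.
\end{equation}
So $G_n\in\Ui$ is a polynomial in $B_i$ and $Z$, with top term $B_i^n/(n)_Q!$.

The relations \eqref{eq:rel} remain true when $(Q,f,y,Z,z)$ is replaced by
$(Q^{-1},y,f,\psi(Z),\overline z)$, by Lemma~\ref{lem:rel}. The series $c$ is
then replaced by its conjugate $\overline c$, as $\overline\kappa=\kappa$. The
recursion that Lemma~\ref{lem:Gauss} now gives is the image of \eqref{eq:rec}
under $\ipsi$. Therefore
\begin{equation}\label{eq:reverse}
\ipsi(G(t))=\exp_{Q^{-1}}(tf)\,\overline c(tk)\exp_{Q^{-1}}(ty).
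\end{equation}

If $i$ is split, let $\epsilon\in\{0,1\}$ be the common parity of the
$\langle i,\nu\rangle$, $\nu\in\zeta$. Otherwise let $\epsilon=0$. Put
$H(t)=c(q_i^{-\epsilon}t)^{-1}G(t)\one_\zeta$. For $\nu\in\zeta$ we have
\begin{align*}
H(t)\one_\nu&=\sum_{a,b\ge0}t^{a+b}\,
\frac{c(q_i^{2b-\langle i,\nu\rangle}t)}{c(q_i^{-\epsilon}t)}\,
\frac{y^a}{(a)_Q!}\,\frac{f^b}{(b)_Q!}\,\one_\nu,\\
\ipsi(H(t))\one_\nu&=\sum_{a,b\ge0}t^{a+b}\,
\frac{\overline c(q_i^{-2a-\langle i,\nu\rangle}t)}
{\overline c(q_i^{\epsilon}t)}\,
\frac{f^b}{(b)_{Q^{-1}}!}\,\frac{y^a}{(a)_{Q^{-1}}!}\,\one_\nu.
\end{align*}
Every factor on the right is integral. Indeed,
$(n)_{Q^{\pm1}}!=q_i^{\mp n(n-1)/2}[n]_i!$. Up to a power of $q$, the element
$y^a/[a]_i!$ is $\vs_i^aT_{\wb}(E_{\tau i}^{(a)})\tK_i^{-a}$, which is integral
by \eqref{eq:braid}. The quotients of series equal $1$ unless $i$ is split. In
that case $(1-Q)z=q_i^{-1}\vs_i\in\A$, so by \eqref{eq:c} the series
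$c(Qt)/c(t)$ lies in the multiplicative group $1+t\A[[t]]$. So does
$c(q_i^mt)/c(q_i^{m'}t)$ whenever $m\equiv m'\pmod2$, and likewise for
$\overline c$.

We may therefore take for $B_{i,\zeta}^{[n]}$ the coefficient of $t^n$ in
$q_i^{-n(n-1)/2}H(t)$.
\end{proof}

\section{The integral form and $\imath$-canonical bases of modules}
\label{sec:int}

We now determine ${}_\A\Uidot$ and deduce Theorems A and B.

\subsection{Comparison with the parabolic modules}\label{sec:lead}
For $\nu\in\zeta$, define
\[
p_\nu\colon\Uidot\one_\zeta\longrightarrow N,\qquad p_\nu(u)=u*_\nu1.
\]
By (K1), the $\ipsi$-invariant elements $B_{\mathbf i}b^+\one_\zeta$, for
$\mathbf i\in\mathcal W$ and $b\in\B_\bullet$, span $\Uidot\one_\zeta$. Since
$B_i-F_i\in\U^0\U^+$, property (N2) shows that
\[
p_\nu(B_{\mathbf i}b^+\one_\zeta)\in F_{\mathbf i}b^++N_{<d},
\qquad d=\text{length of }\mathbf i.
\]
The elements $F_{\mathbf i}b^+$ form a $\psi$-invariant basis of $N$. Hence
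$p_\nu$ is bijective. It maps the span $\F_d$ of the
$B_{\mathbf i}b^+\one_\zeta$ of length at most $d$ onto $N_{\le d}$. The
induced isomorphism
\begin{equation}\label{eq:lead}
\F_d/\F_{d-1}\xrightarrow{\ \sim\ }N_{\le d}/N_{<d}
\end{equation}
is independent of $\nu\in\zeta$ and carries $\ipsi$ to $\psi$. We call the
image of $u\in\F_d$ its \emph{leading term}. For example,
$B^{[n]}_{i,\zeta}\in\F_n$ has leading term $F_i^{(n)}$.

\begin{prop}\label{prop:form}\leavevmode
\begin{enumerate}
\item For all $i,n,\zeta$, choose an element
$u_{i,n,\zeta}\in\F_n\cap{}_\A\Uidot\one_\zeta$ with leading term $F_i^{(n)}$.
These elements and the $E_j^{(n)}\one_\zeta$ $(j\in\I_\bullet)$ generate the
$\A$-algebra ${}_\A\Uidot$.
\item For each $\nu\in\zeta$, the map $p_\nu$ sends ${}_\A\Uidot\one_\zeta$
isomorphically onto ${}_\A N$.
\item The involution $\ipsi$ preserves ${}_\A\Uidot$.
\end{enumerate}
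\end{prop}

\begin{proof}
A choice as in (1) is possible by Proposition~\ref{prop:DP}. Let
$V\subset{}_\A\Uidot$ be the $\A$-subalgebra generated by the listed elements
and the idempotents. (Note that $u_{i,0,\zeta}=\one_\zeta$.) By (N1),
\[
M:=p_\nu(V\one_\zeta)\subset p_\nu({}_\A\Uidot\one_\zeta)\subset{}_\A N.
\]
Here $M$ is a $V$-submodule of $N_\nu$, and it contains
${}_\A N_{\le0}={}_\A\U_\bullet^+$.

Suppose that $d\ge1$ and ${}_\A N_{<d}\subset M$. Modulo ${}_\A N_{<d}$, the
module ${}_\A N_{\le d}$ is spanned by elements $F_i^{(n)}m$, where $n\ge1$ and
$m\in{}_\A N_{\le d-n}$ is a weight vector. Let $\zeta'$ contain the weight of
$m$ in $N_\nu$. As $u_{i,n,\zeta'}\equiv B_i^n\one_{\zeta'}/[n]_i!$ modulo
$\F_{n-1}$, (N1) and (N2) give
\[
u_{i,n,\zeta'}*_\nu m-F_i^{(n)}m\in{}_\A N_{<d}\subset M.
\]
So $F_i^{(n)}m\in M$. By induction $M={}_\A N$. Since $p_\nu$ is injective,
this proves (1) and (2). For (3), apply (1) to the elements
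$B^{[n]}_{i,\zeta}$, whose images under $\ipsi$ are integral.
\end{proof}

\subsection{Integrality of the intertwiner}
On a based module, put $\ipsi=\Upsilon\circ\psi$. By (K3), it satisfies
$\ipsi(um)=\ipsi(u)\ipsi(m)$ for $u\in\Ui$.

\begin{thm}\label{thm:Ups}
We have $\Upsilon_\gamma\in{}_\A\U^+$ for all $\gamma$. On every
finite-dimensional based module, $\ipsi$ is an involution.
\end{thm}

\begin{proof}
By (N3) and Proposition~\ref{prop:form}(2), we have
${}_\A L(\la)={}_\A N\,\eta={}_\A\Uidot\,\eta$. Also
$\ipsi(u\eta)=\ipsi(u)\eta$. Hence $\ipsi$ is an involution of $L(\la)$, and it
preserves ${}_\A L(\la)$ by Proposition~\ref{prop:form}(3).

The first fact says that $\Upsilon\,\psi(\Upsilon)=1$ on every $L(\la)$, hence
on every finite-dimensional module. Apply the second to the lowest weight
vector $\xi$ of $L(\la)$. We get $\Upsilon_\gamma\xi\in{}_\A L(\la)$. For
$\la\gg0$, the vectors $b^+\xi$ with $|b|=\gamma$ are part of an $\A$-basis of
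${}_\A L(\la)$. So $\Upsilon_\gamma\in{}_\A\U^+$.
\end{proof}

\subsection{Based modules}
For weight vectors $b,b'$, write $b'<_\imath b$ if $|b'|-|b|$ is a nonzero
element of $\breve X\cap\N[\I]$. Such an element $\gamma$ equals
$\wb\tau\gamma$, so it also lies in $\N[\wb\I]$, as is required in
\cite{BW18b}.

\begin{thm}\label{thm:mod}
Let $(M,B)$ be a finite-dimensional based $\U$-module, for instance a tensor
product of simple modules. For each $b\in B$ there is a unique
$\ipsi$-invariant vector
\[
b^\imath\in b+\sum_{b'<_\imath b}q^{-1}\Z[q^{-1}]\,b'.
\]
The $b^\imath$ form a basis of $M$, and they span the same lattices as $B$ over
$\A$ and over $\Z[q^{-1}]$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:Ups} and \eqref{eq:supp},
$\ipsi(b)=\Upsilon b\in b+\sum_{b'<_\imath b}\A b'$. Apply
Lemma~\ref{lem:tri}(1).
\end{proof}

It follows that
\begin{equation}\label{eq:zero}
\text{an $\ipsi$-invariant vector in }\sum_{b\in B}q^{-1}\Z[q^{-1}]\,b
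\text{ is zero.}
\end{equation}

\section{The canonical basis of the modified $\imath$quantum group}
\label{sec:CB}

In this section we let $\nu$ tend to infinity in the maps $p_\nu$ and prove
Theorem C. We fix $\zeta\in X_\imath$. Since $\I_\bullet\subset Y^\imath$, the
$\A$-basis $\{\beta_b\}$ of ${}_\A N$ given by Lemma~\ref{lem:beta} is the same
for all $\nu\in\zeta$.

\subsection{The limit}
Let $\mathbf R\subset\U$ be the subalgebra generated by $\U^-$, $\U_\bullet^+$,
$\U^{\imath0}$, and the elements $\tK_i^{-1}$ and $E_i\tK_i^{-1}$ for white
$i$. (This is the algebra $U^{\mathrm{poly}}$ of \cite{KY21,KY26}.) It contains
$\Ui$. Indeed, $x_i\in\U_\bullet^+E_{\tau i}\U_\bullet^+$ and
$\tK_{\tau i}\tK_i^{-1}\in\U^{\imath0}$, so $y_i\in\mathbf R$.

\begin{lem}\label{lem:poly}
For $u\in\mathbf R$ and $m\in N$, the function $\nu\mapsto u*_\nu m$ on $\zeta$
is given by a polynomial in the $q_i^{-\langle i,\nu\rangle}$
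$(i\in\I_\circ)$ with coefficients in $N$.
\end{lem}

\begin{proof}
The elements $u$ that have this property for all $m$ form a subalgebra. It
clearly contains $\U^-$, $\U^{\imath0}$ and the $\tK_i^{-1}$. Let $m=xx'$, with
$x\in\U^-$ and $x'\in\U_\bullet^+$ homogeneous. Commuting $E_i$ through $x$
produces $xE_ix'$ and fixed elements of $N$ multiplied by
$q_i^{\pm\langle i,\nu\rangle}$. For black $i$ these scalars are constant on
$\zeta$. For white $i$ the term $xE_ix'$ vanishes in $N_\nu$, and the extra
factor $\tK_i^{-1}$ turns the scalars into $1$ and
$q_i^{-2\langle i,\nu\rangle}$.
\end{proof}

Write $\nu\to\infty$ when $\nu\in\zeta$ and $\langle i,\nu\rangle\to+\infty$
for all white $i$. There are arbitrarily large dominant $\la,\mu$ with
$\nu=\wb\la+\mu\in\zeta$, because adding $(\tau\la_0,\la_0)$ to $(\la,\mu)$
does not change the coset of $\nu$. For white $i$ we then have
$\langle i,\nu\rangle\ge\langle i,\mu\rangle$. So $\nu\to\infty$ as
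$\la,\mu\to\infty$.

Let $u\in\Uidot\one_\zeta$. By Lemma~\ref{lem:poly}, all the $p_\nu(u)$ lie in
one finite-dimensional subspace of $N$, and
\[
p_\infty(u)=\lim_{\nu\to\infty}p_\nu(u)\in N
\]
exists in the $q^{-1}$-adic topology. The map $p_\infty$ also induces
\eqref{eq:lead}. If $u\in{}_\A\Uidot$, then the coordinates of $p_\infty(u)$ in
the basis $\{\beta_b\}$ are limits of elements of $\A$, so they lie in
$\Z((q^{-1}))$.

\subsection{The main theorem}
Put $v_{\la,\mu}=\eta_{\wb\la}\otimes\eta_\mu$. By Lemma~\ref{lem:ext},
$\U v_{\la,\mu}$ is a based submodule of $L(\la)\otimes L(\mu)$. Its
$\imath$-canonical basis is part of that of the tensor product, by the
uniqueness in Theorem~\ref{thm:mod}. We set $0^\imath=0$.

\begin{thm}\label{thm:main}
Let $\zeta\in X_\imath$ and $(b_1,b_2)\in\B_\bullet\times\B$.
\begin{enumerate}
\item There is a unique element
$b_1\diamondsuit_\zeta^\imath b_2\in\Uidot\one_\zeta$ such that
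\[
(b_1\diamondsuit_\zeta^\imath b_2)\,v_{\la,\mu}
=\big((b_1\diamondsuit_\nu b_2)\,v_{\la,\mu}\big)^\imath
\]
for all $\la,\mu\gg0$ with $\nu=\wb\la+\mu\in\zeta$.
\item This element is fixed by $\ipsi$.
\item The set $\dot\B^\imath$ of all these elements is a $\Q(q)$-basis of
$\Uidot$ and an $\A$-basis of ${}_\A\Uidot$.
\item The $\A$-algebra ${}_\A\Uidot$ is generated by the elements
$1\diamondsuit^\imath_\zeta F_i^{(n)}$ $(i\in\I)$ and $E_j^{(n)}\one_\zeta$
$(j\in\I_\bullet)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Construction.} Fix $\nu_0\in\zeta$. By Proposition~\ref{prop:form}(2),
the elements $e_b=p_{\nu_0}^{-1}(\beta_b)$ form an $\A$-basis of
${}_\A\Uidot\one_\zeta$. The leading term $b_2^-b_1^+$ of $e_b$ is
$\psi$-invariant. So \eqref{eq:lead} and Proposition~\ref{prop:form}(3) give
\[
\ipsi(e_b)\in e_b+\sum_{\hgt b'<\hgt b}\A e_{b'}.
\]
Lemma~\ref{lem:tri}(1) yields an $\ipsi$-invariant $\A$-basis $\{e_b'\}$ with
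the same leading terms. Then
$p_\infty(e'_b)\in\beta_b+\sum_{\hgt b'<\hgt b}\Z((q^{-1}))\beta_{b'}$. Apply
Lemma~\ref{lem:tri}(2) to these vectors, and form the same combinations of the
$e_b'$. We obtain an $\ipsi$-invariant $\A$-basis $\{u_b\}$ of
${}_\A\Uidot\one_\zeta$ with
\[
p_\infty(u_b)\in\beta_b+\sum_{\hgt b'<\hgt b}q^{-1}\Z[[q^{-1}]]\,\beta_{b'}.
\]
The finitely many coordinates of $p_\nu(u_b)$ lie in $\A$ and converge to those
of $p_\infty(u_b)$. Hence
\begin{equation}\label{eq:key}
p_\nu(u_b)\in\beta_b+\sum_{\hgt b'<\hgt b}q^{-1}\Z[q^{-1}]\,\beta_{b'}
\end{equation}
for all $\nu\in\zeta$ whose white coordinates $\langle i,\nu\rangle$ are large
enough. Put $b_1\diamondsuit^\imath_\zeta b_2=u_b$. Then (2) and (3) hold, and
(4) follows from Proposition~\ref{prop:form}(1). It remains to prove (1).

\emph{Compatibility.} The weight $\nu$ of $v=v_{\la,\mu}$ lies in
$\la+\mu-\N[\I_\bullet]$, so $\U_>^+v=0$. Since $\theta$ is $1$ on
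$\Z[\I_\bullet]$ and $-1$ on $\breve X$, \eqref{eq:supp} shows that
$\Upsilon_\gamma\in\U^+_>$ for $\gamma\ne0$. Thus $\Upsilon v=v$. Also
$\psi(v)=v$, as $v$ is a canonical basis element by Lemma~\ref{lem:ext}.
Therefore $u_bv$ is $\ipsi$-invariant.

By (N3), $u_bv=p_\nu(u_b)v$. Each
$\beta_{b'}v=(b_1'\diamondsuit_\nu b_2')v$ is a canonical basis element or $0$,
by Lemma~\ref{lem:ext}. For $\la,\mu\gg0$, it follows from \eqref{eq:key} that
$u_bv-(\beta_bv)^\imath$ is a combination of canonical basis elements with
coefficients in $q^{-1}\Z[q^{-1}]$. It vanishes by \eqref{eq:zero}.

\emph{Uniqueness.} Let $u\in\F_d\setminus\F_{d-1}$ have leading term
$\sum_{\hgt b=d}a_b\,b_2^-b_1^+$. By (N3) and \eqref{eq:Delta}, the part of
$uv$ whose second factor lies at height $d$ below $\mu$ is
\[
\sum_{\hgt b=d}a_b\;b_1^+\eta_{\wb\la}\otimes b_2^-\eta_\mu.
\]
Now $\eta_{\wb\la}$ is the lowest weight vector of the simple
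$\U_\bullet$-module $\U_\bullet\eta_\la$. So the finitely many tensors that
occur are linearly independent for $\la,\mu\gg0$. Thus a nonzero $u$ has
$uv_{\la,\mu}\ne0$ for all $\la,\mu\gg0$, which proves uniqueness.
\end{proof}

\subsection{The bilinear form}
This last subsection is not needed for Theorems A--C. Let $\wp$ be the
anti-involution of $\U$ with $\wp(F_i)=q_i^{-1}E_i\tK_i^{-1}$ and
$\wp(K_h)=K_h$. Each $L(\la)$ has a $\wp$-contravariant form with
$(\eta,\eta)=1$ \cite[Chapter 19]{Lu93}. An $\mathfrak{sl}_2$ computation along
a reduced word gives $(\eta_{w\la},\eta_{w\la})=1$. The product form on
$L(\la)\otimes L(\mu)$ is again contravariant, and its canonical basis is
orthonormal modulo $q^{-1}$.

\begin{cor}\label{cor:form}
For $u,u'\in\Uidot\one_\zeta$, the limit $(u,u')$ of
$(uv_{\la,\mu},u'v_{\la,\mu})$, as $\la,\mu\to\infty$ with
$\wb\la+\mu\in\zeta$, exists and lies in $\Q(q)$. Declare the summands
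$\Uidot\one_\zeta$ orthogonal to each other. Then $\dot\B^\imath$ is
orthonormal modulo $q^{-1}\Z[[q^{-1}]]$. Moreover, $\pm\dot\B^\imath$ is the
set of $\ipsi$-invariant $u\in{}_\A\Uidot$ with
$(u,u)\in1+q^{-1}\Q[[q^{-1}]]$.
\end{cor}

\begin{proof}
Lift $u,u'$ to $\Ui$. We have $(uv,u'v)=(v,\wp(u)u'v)$, and $\wp$ preserves
$\mathbf R$. By Lemma~\ref{lem:poly} and (N3), it suffices to treat $(v,xx'v)$
for homogeneous $x\in\U^-$ and $x'\in\U_\bullet^+$. This is $0$ unless
$x\in\U_\bullet^-$. In that case it converges to an element of $\Q(q)$, by
Lusztig's result \cite[26.2.3]{Lu93} for $\U_\bullet$.

For $b\neq b'$ and $\la,\mu\gg0$, the vectors $u_bv$ and $u_{b'}v$ are nonzero
and distinct, by the uniqueness argument above. They are $\imath$-canonical
basis elements, so they are orthonormal modulo $q^{-1}$, and this persists in
the limit.

Finally, expand a nonzero invariant $u\in{}_\A\Uidot$ in $\dot\B^\imath$. Its
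coefficients are bar-invariant, so their top degree $e$ is at least $0$. The
top term of $(u,u)$ is $q^{2e}\sum n_b^2$, where the integers $n_b$ are the
coefficients of $q^e$. This equals $1$ exactly when $u\in\pm\dot\B^\imath$.
\end{proof}

\end{document}
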